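\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\seg}[2]{\llbracket #1,#2\rrbracket}

\title{A short proof of the characterization of the entropies\\
of linearly block gluing subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gangloff and Sablik proved that the entropies of linearly block gluing
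$\Z^2$-subshifts of finite type are the non-negative $\Pi_1$-computable
numbers. We give a short proof of this theorem. By adding two symbols and
three local rules, we embed an arbitrary $\Z^2$-SFT of positive entropy into
a linearly block gluing one with the same entropy. The theorem then follows
from the statement of the Hochman--Meyerovitch theorem on general SFTs.
\end{abstract}

\section{Introduction}

M.~Hochman and T.~Meyerovitch~\cite{HM10} showed that the entropies of
multidimensional subshifts of finite type (SFTs) are described by a
computability condition: they are the non-negative $\Pi_1$-computable
numbers. Their examples have no mixing property, and they left open whether
transitive SFTs realize the same numbers \cite[Problem~9.1]{HM10}. Strong
mixing conditions do restrict the entropy. For instance, it is computable for
a $\Z^2$-SFT whose blocks can be glued across a gap of constant
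width~\cite{PS15}.

S.~Gangloff and M.~Sablik~\cite{GS21} proved that no restriction remains when
the gap may be proportional to the size of the blocks, which also settles the
transitive case. Their proof rebuilds the construction of~\cite{HM10} over a
rigid version of the Robinson subshift, with machines whose degenerate
behaviors are all simulated in finite areas. It then applies operators which
distort the lattice, and compensates for the entropy created at both stages.
B.~Durand and A.~Romashchenko~\cite{DR21} gave another proof of the transitive
case, with self-simulating tilings. Recently V.~Salo and
I.~T\"orm\"a~\cite{ST26} realized many other gap functions, and built an
aperiodic linearly block gluing SFT of entropy zero. \bigskip

In this text we prove the theorem of Gangloff and Sablik
(Theorem~\ref{thm.main}) by showing that linear block gluing can be added
afterwards to \emph{any} SFT of positive entropy, without changing the entropy
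(Theorem~\ref{thm.embedding}). The only result that we use without proof is
the Hochman--Meyerovitch theorem. It supplies some SFT $X$ with the prescribed
entropy, and we need to know nothing else about $X$.

The natural way to make $X$ gluing is to allow finite patches of $X$ on a
white background. In general this increases the entropy, since different
patches are filled independently. We make each patch pay for this freedom with
a black area much larger than itself. There are then two kinds of regions:
\begin{itemize}
\item \textbf{Regions filled with symbols of $X$}, which obey the rules of
$X$ and contribute its entropy.
\item \textbf{Regions where these symbols are rare}, whose contribution is so
small that a crude count is enough.
\end{itemize}
On the other hand, any block can be closed off by one black triangle of linear
size, and this gives the gluing property.

Some ingredients have precedents. Auxiliary symbols which provide gluing, but
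cost more entropy than they bring, occur in the constant gap constructions
of~\cite{BPS10,PS15}. Our erosion rule is one of the rules of the elementary
example $X_{\texttt{Linear}}$ of~\cite{GS21}, whose blocks are also glued after
being completed into triangles. The three kinds of symbols resemble the
resting, excited and refractory states of~\cite{GH78}. \bigskip

Here is the plan of the text:
\begin{itemize}
\item Section~\ref{sec.definitions} fixes the definitions, and
Section~\ref{sec.statements} states the results.
\item Section~\ref{sec.construction} describes the construction.
\item Section~\ref{sec.entropy} computes its entropy.
\item Section~\ref{sec.gluing} proves the gluing property.
\end{itemize}

\section{Definitions}\label{sec.definitions}

\subsection{Subshifts of finite type}

Let $\A$ be a finite alphabet. A \textbf{configuration} is an element of
$\A^{\Z^2}$, and the position $(i,j)$ lies in column $i$ and row $j$, rows
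being numbered upwards. A \textbf{pattern} is an element of $\A^{\U}$ for a
finite set $\U\subset\Z^2$, considered up to translation. It is an
\textbf{$n$-block} when $\U=\seg{0}{n-1}^2$.

A \textbf{subshift of finite type} is a non-empty set $X$ which consists of
all the configurations avoiding a given finite set $\F$ of patterns. We can
always take for $\F$ a set of $r$-blocks, for some $r\ge1$. A pattern is in the
\textbf{language} of $X$ when it appears in a configuration of $X$. It is
\textbf{locally admissible} when no element of $\F$ appears in it. We write
$N_n(X)$ for the number of $n$-blocks in the language, and $\widetilde N_n(X)$
for the number of locally admissible $n$-blocks.

\subsection{Block gluing with gap function}

\begin{definition}[\cite{GS21}]
Let $f:\N\to\N$ be non-decreasing. The subshift $X$ is \textbf{$f$-block
gluing} if for all $n\ge1$, all $n$-blocks $p,q$ in its language and all
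$\mathbf u\in\Z^2$ with $\|\mathbf u\|_\infty\ge n+f(n)$, there is some
$x\in X$ such that
\[x_{\seg{0}{n-1}^2}=q\qquad\text{and}\qquad x_{\mathbf u+\seg{0}{n-1}^2}=p.\]
It is \textbf{linearly block gluing} if this holds for some $f\in O(n)$.
\end{definition}

Linear block gluing implies topological mixing, and hence transitivity.

\subsection{Entropy and computability}

The \textbf{entropy} of $X$ is
\[h(X)=\lim_{n\to\infty}\frac{\log_2N_n(X)}{n^2}.\]
A real number is \textbf{$\Pi_1$-computable} if it is the infimum of a
computable sequence of rational numbers.

\begin{theorem}[{\cite[Theorem 1.1]{HM10}}]\label{thm.hm}
A real number is the entropy of a $\Z^2$-SFT if and only if it is non-negative
and $\Pi_1$-computable.
\end{theorem}

The next fact is standard, see \cite{F97} and \cite[Theorem~3.1]{HM10}. We
include its proof.

\begin{lemma}\label{lem.local}
For every SFT $X$, the sequence $n^{-2}\log_2\widetilde N_n(X)$ converges to
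$h(X)$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. By compactness, there is some $d$ such that the central $k$-block
of every locally admissible $(k+2d)$-block is in the language of $X$. All but
$O(n)$ positions of an $n\times n$ square can be covered by disjoint
$k\times k$ squares lying inside it, at distance at least $d$ from its border.
Hence
\[N_n(X)\le\widetilde N_n(X)\le N_k(X)^{n^2/k^2}\,|\A|^{O(n)}.\]
Take logarithms, divide by $n^2$, and let $n$, then $k$, tend to infinity.
\end{proof}

\section{Entropies of linearly block gluing
\texorpdfstring{$\Z^2$}{Z2}-SFTs}\label{sec.statements}

\begin{theorem}[Gangloff and Sablik \cite{GS21}]\label{thm.main}
A real number is the entropy of a linearly block gluing $\Z^2$-SFT if and only
if it is non-negative and $\Pi_1$-computable.
\end{theorem}

\begin{corollary}
The same characterization holds for topologically mixing $\Z^2$-SFTs and for
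transitive $\Z^2$-SFTs.
\end{corollary}

We derive Theorem~\ref{thm.main} from the following statement, in which
computability plays no role.

\begin{theorem}\label{thm.embedding}
Every $\Z^2$-SFT $X$ with $h(X)>0$ is contained in a linearly block gluing
$\Z^2$-SFT $Y$, having two more symbols, such that $h(Y)=h(X)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The condition is necessary by Theorem~\ref{thm.hm}. Conversely, $0$ is the
entropy of the one-point subshift, which is linearly block gluing. If $h>0$ is
$\Pi_1$-computable, Theorem~\ref{thm.hm} gives an SFT of entropy $h$, to which
we apply Theorem~\ref{thm.embedding}.
\end{proof}

The proof of Theorem~\ref{thm.embedding} has three steps:
\begin{enumerate}
\item For each integer $K\ge2$ we define an SFT $Y_K$ which contains $X$
[Section~\ref{sec.construction}].
\item We prove that $h(Y_K)=h(X)$ when $K$ is large enough
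[Section~\ref{sec.entropy}].
\item We prove that every $Y_K$ is linearly block gluing
[Section~\ref{sec.gluing}].
\end{enumerate}

\section{Construction of the subshifts
\texorpdfstring{$Y_K$}{YK}}\label{sec.construction}

From now on, $X\subset\A^{\Z^2}$ is an SFT defined by a set $\F$ of forbidden
$r$-blocks, and $K\ge2$ is an integer. \bigskip

\noindent\textbf{\textit{Symbols:}} \medskip

The elements of $\A$, which we call \textbf{letters}, and two new symbols:
\textbf{black} ($\blacksquare$) and \textbf{white} ($\square$). \bigskip

\noindent\textbf{\textit{Local rules:}} \medskip

The blocks of $\F$ remain forbidden. We add three rules:
\begin{itemize}
\item \textbf{Spreading:} if there is a letter at $(i,j)$, then the symbols on
$\seg{i-K}{i+K}\times\{j+1\}$ are either all letters or all black.
\item \textbf{Erosion:} if $(i-1,j)$, $(i,j)$ and $(i+1,j)$ are black, then
$(i,j+1)$ is black.
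\item \textbf{Spacing:} among any $K$ consecutive positions of a row, the
non-white ones form an interval, possibly empty.
\end{itemize}

These rules define an SFT $Y_K$. A configuration made of letters satisfies the
three new rules, so $X\subset Y_K$. \bigskip

\noindent\textbf{\textit{Global behavior:}} \medskip

Read from bottom to top, a segment of letters gains at least $K$ positions on
each side at each step, until it possibly turns black all at once. A black
segment loses at most one position on each side at each step. It therefore
lasts at least $K$ times as long as the letters which produced it. We use this
in the following form.

\begin{lemma}\label{lem.column}
Let $t\ge1$, and suppose that $y\in Y_K$ has letters on
$\{i\}\times\seg{j}{j+t-1}$. Then:
\begin{enumerate}
\item[(a)] $y$ has letters on $\seg{i-K(t-1)}{i+K(t-1)}\times\{j+t-1\}$;
\item[(b)] if $y_{(i,j+t)}$ is not a letter, then $y$ is black on
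$\{i\}\times\seg{j+t}{j+t+Kt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_s=\seg{i-Ks}{i+Ks}\times\{j+s\}$. Suppose that $S_s$ carries only
letters, and apply the spreading rule at each of its positions. The segments
associated with neighboring positions overlap, so $S_{s+1}$ carries only
letters or is entirely black. Its symbol in column $i$ tells which case
occurs. By induction $S_0,\dots,S_{t-1}$ carry only letters, which gives (a).
In the situation of (b), $S_t$ is black. By the erosion rule,
$\seg{i-Kt+s}{i+Kt-s}\times\{j+t+s\}$ is then black for $0\le s\le Kt$.
\end{proof}

\section{Entropy of \texorpdfstring{$Y_K$}{YK} and choice of the
parameter}\label{sec.entropy}

Let us set
\[\varepsilon_K=\frac{\log_2\left(eK^3|\A|\right)}{K}.\]

\begin{proposition}\label{prop.entropy}
We have $h(X)\le h(Y_K)\le\max\left(h(X),\varepsilon_K\right)$.
\end{proposition}

\noindent\textbf{Idea of the proof:} \textit{we count patterns of fixed width.
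Each of them splits into at most three pieces: a locally admissible pattern of
$X$, and two pieces in which letters are rare.} \bigskip

Fix a positive multiple $w$ of $K$, and let $C=(K|\A|)^{w^2}$. A
\textbf{strip} of height $m\ge0$ is a pattern on
$\seg{0}{w-1}\times\seg{0}{m-1}$ in the language of $Y_K$. A \textbf{run} of a
strip is a vertical segment of letters which is maximal within the strip. A
strip is \textbf{sparse} if in each column the highest run, when there is one,
has length at most $w$. In particular the strip of height $0$ is sparse.

\subsection{Counting the sparse strips}

\begin{lemma}\label{lem.sparse}
There are at most $C\,2^{\varepsilon_Kwm}$ sparse strips of height $m$.
\end{lemma}

\begin{proof}
A strip is determined by its white positions and its letters, since the other
positions are black.
\begin{enumerate}
\item \textbf{Choice of the white positions:}

Cut the rows into $wm/K$ segments of length $K$ in total. By the spacing rule,
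there are at most $1+K(K+1)/2\le K^2$ possible sets of white positions in each
segment. This gives at most $K^{2wm/K}$ choices.

\item \textbf{Number of letters:}

Consider a run of length $t$ which is not the highest of its column. By
Lemma~\ref{lem.column}(b), at least $Kt$ black positions separate it from the
next run above. Hence the total length of such runs in a column is at most
$m/K$. Adding the highest runs, we see that a sparse strip has at most
$c=wm/K+w^2$ letters.

\item \textbf{Choice of the letters:}

The number of choices for the positions and the values of the letters is thus
at most
\[\sum_{k\le c}\binom{wm}{k}|\A|^k
\le(K|\A|)^c\sum_{k\ge0}\binom{wm}{k}K^{-k}
\le(K|\A|)^c\,e^{wm/K}.\]
\end{enumerate}
The product of the bounds of steps 1 and 3 is
$C\,(eK^3|\A|)^{wm/K}=C\,2^{\varepsilon_Kwm}$.
\end{proof}

\subsection{Decomposition of a strip}

\begin{lemma}\label{lem.cut}
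Every strip consists, from bottom to top, of a sparse strip, a strip made of
letters, and a sparse strip. Any of the three may have height $0$.
\end{lemma}

\begin{proof}
Call a row of the strip \textbf{full} if its $w$ symbols are letters. Since
$K(w-1)\ge w-1$, Lemma~\ref{lem.column}(a) shows that
\begin{equation}\label{eq.full}
\text{the highest of $w$ vertically consecutive letters lies in a full row.}
\end{equation}
So a strip without a full row is sparse, and there is nothing more to prove in
this case.

Otherwise, let $b$ be the highest full row, and let $a\ge0$ be minimal such
that the rows $a,\dots,b$ are all full. Cut the strip just above row $a$ and
just above row $b$. The middle piece is made of letters. The top piece has no
full row, so it is sparse. In the bottom piece, the highest run of each column
ends in row $a$. If one of these runs had length greater than $w$, then row
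$a-1$ would be full by~\eqref{eq.full}, contrary to the choice of $a$. So the
bottom piece is sparse.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Proposition~\ref{prop.entropy}]
The first inequality comes from $X\subset Y_K$. For the second one, let
\[\eta=\max\left(\frac{\log_2\widetilde N_w(X)}{w^2},\ \varepsilon_K\right).\]

\begin{enumerate}
\item \textbf{Strips made of letters:}

Such a strip of height $m$ consists of $\lfloor m/w\rfloor$ locally admissible
$w$-blocks of $X$ and of fewer than $w$ further rows. The number of these
strips is therefore at most
$|\A|^{w^2}\widetilde N_w(X)^{m/w}\le C\,2^{\eta wm}$.

\item \textbf{All strips:}

For a strip of height $n$, there are at most $(n+1)^2$ choices for the heights
of the three pieces in Lemma~\ref{lem.cut}. By Lemma~\ref{lem.sparse} and
step~1, there are at most $(n+1)^2C^3\,2^{\eta wn}$ strips of height $n$.

\item \textbf{Blocks:}

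When $w$ divides $n$, an $n$-block in the language of $Y_K$ consists of $n/w$
strips of height $n$. Hence
\[N_n(Y_K)\le\left((n+1)^2C^3\right)^{n/w}2^{\eta n^2}.\]
\end{enumerate}
Letting $n$ tend to infinity with $w$ fixed, we get $h(Y_K)\le\eta$. This
holds for every positive multiple $w$ of $K$. By Lemma~\ref{lem.local}, $\eta$
tends to $\max(h(X),\varepsilon_K)$ as $w$ tends to infinity.
\end{proof}

\subsection{Choice of the parameter}\label{sec.choice}

The number $\varepsilon_K$ tends to $0$ as $K$ tends to infinity. When
$h(X)>0$, we can therefore choose $K$ such that $\varepsilon_K\le h(X)$.
Proposition~\ref{prop.entropy} then gives $h(Y_K)=h(X)$.

\section{Linear block gluing of \texorpdfstring{$Y_K$}{YK}}\label{sec.gluing}

\subsection{Completing blocks}

For $n\ge1$, consider the following square of side $(2K+1)n$:
\[\U_n=\seg{-Kn}{(K+1)n-1}\times\seg{0}{(2K+1)n-1}.\]

\begin{lemma}\label{lem.completion}
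For every $n$-block $p$ in the language of $Y_K$, there is a configuration
$z\in Y_K$ which is equal to $p$ on $\seg{0}{n-1}^2$ and white outside $\U_n$.
\end{lemma}

\noindent\textbf{Idea of the proof:} \textit{in a configuration containing
$p$, we keep the trapezoid into which the letters of $p$ can spread, and we
cover it with a black triangle. See Figure~\ref{fig.completion}.}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.35]
\foreach \j in {0,1,2}
  {\fill[gray!30] (-2*\j,\j) rectangle (3+2*\j,\j+1);}
\foreach \s in {0,...,7}
  {\fill[black] (-6+\s,3+\s) rectangle (9-\s,4+\s);}
\draw[gray!50,very thin] (-8,-1) grid (11,12);
\draw[very thick] (0,0) rectangle (3,3);
\node at (1.5,1.5) {$p$};
\node[right] at (11,0.5) {row $0$};
\node[right] at (11,3.5) {row $n$};
\end{tikzpicture}
\caption{Completion of an $n$-block, for $n=3$ and $K=2$. The gray positions
keep the symbols of a configuration in which $p$ appears.}
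\label{fig.completion}
\end{figure}

\begin{proof}
Let $y\in Y_K$ be equal to $p$ on $\seg{0}{n-1}^2$. Define intervals $I_j$ of
integers as follows:
\begin{itemize}
\item $I_j$ is empty for $j<0$;
\item $I_j=\seg{-Kj}{n-1+Kj}$ for $0\le j\le n$;
\item $I_{j+1}=\{i: \seg{i-1}{i+1}\subset I_j\}$ for $j\ge n$.
\end{itemize}
Then set
\[z_{(i,j)}=\begin{cases}
y_{(i,j)}&\text{if } i\in I_j \text{ and } j<n,\\
\blacksquare&\text{if } i\in I_j \text{ and } j\ge n,\\
\square&\text{if } i\notin I_j.
\end{cases}\]
This configuration is equal to $p$ on $\seg{0}{n-1}^2$. Every $I_j$ is
contained in $I_n$, which has $(2K+1)n\le4Kn$ elements. From row $n$ on, the
intervals lose both endpoints at each step, so $I_j$ is empty for
$j\ge n+2Kn$. Thus $z$ is white outside $\U_n$. It remains to check the rules.

\begin{enumerate}
\item \textbf{Forbidden blocks:} every letter of $z$ is copied from the same
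position of $y$, so no block of $\F$ appears in $z$.

\item \textbf{Spreading:} if $z_{(i,j)}$ is a letter, then so is $y_{(i,j)}$,
and we have $0\le j<n$ and $i\in I_j$. Hence $\seg{i-K}{i+K}\subset I_{j+1}$.
On $I_{j+1}\times\{j+1\}$, the configuration $z$ agrees with $y$ if $j+1<n$,
and is black if $j+1=n$. The rule holds in both cases.

\item \textbf{Erosion:} if $z$ is black on $\seg{i-1}{i+1}\times\{j\}$, then
$\seg{i-1}{i+1}\subset I_j$, and so $i\in I_{j+1}$. If $j+1\ge n$, then
$z_{(i,j+1)}$ is black by definition. Otherwise the four symbols involved are
copied from $y$, which satisfies the rule.

\item \textbf{Spacing:} let $J$ be an interval of $K$ integers. The non-white
positions of $z$ in $J\times\{j\}$ are given by the intersection of $I_j$ with
an interval. This interval is $J$ when $j\ge n$, and is
$\{i\in J: y_{(i,j)}\ne\square\}$ when $j<n$. An intersection of two intervals
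is an interval.\qedhere
\end{enumerate}
\end{proof}

\subsection{Gluing two blocks}

Let $\rho=\max(r,2K+1)$, so that every rule of $Y_K$ can be checked inside
$\rho\times\rho$ squares.

\begin{proposition}\label{prop.gluing}
The subshift $Y_K$ is $f$-block gluing for $f(n)=2Kn+\rho$.
\end{proposition}

\begin{proof}
Let $p,q$ be $n$-blocks in the language of $Y_K$, and let
$\|\mathbf u\|_\infty\ge(2K+1)n+\rho$. By Lemma~\ref{lem.completion}, some
$z\in Y_K$ is equal to $q$ on $\seg{0}{n-1}^2$ and white outside $\U_n$.
Likewise, some $z'\in Y_K$ is equal to $p$ on $\mathbf u+\seg{0}{n-1}^2$ and
white outside $\mathbf u+\U_n$.

No $\rho\times\rho$ square meets both $\U_n$ and $\mathbf u+\U_n$. Let $x$ be
equal to $z$ on $\U_n$, equal to $z'$ on $\mathbf u+\U_n$, and white
elsewhere. On each $\rho\times\rho$ square, $x$ agrees with $z$ or with $z'$.
Hence $x\in Y_K$, and it contains $q$ and $p$ at the required positions.
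\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.embedding}]
Take $Y=Y_K$, with $K$ chosen as in Section~\ref{sec.choice}. This SFT contains
$X$, has entropy $h(X)$, and is linearly block gluing by
Proposition~\ref{prop.gluing}.
\end{proof}

\begin{remark}
Repeating the completion of a block along a sufficiently coarse lattice shows
that periodic points are dense in $Y_K$. So all the entropies in
Theorem~\ref{thm.main} are realized with dense periodic points. The existence
of aperiodic linearly block gluing SFTs is a separate theorem of~\cite{GS21},
which is neither used nor reproved here.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BPS10}
M.~Boyle, R.~Pavlov and M.~Schraudner.
Multidimensional sofic shifts without separation and their factors.
\emph{Trans. Amer. Math. Soc.} 362 (2010), 4617--4653.

\bibitem{DR21}
B.~Durand and A.~Romashchenko.
The expressiveness of quasiperiodic and minimal shifts of finite type.
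\emph{Ergodic Theory Dynam. Systems} 41 (2021), 1086--1138.
arXiv:1802.01461.

\bibitem{F97}
S.~Friedland.
On the entropy of $\Z^d$ subshifts of finite type.
\emph{Linear Algebra Appl.} 252 (1997), 199--220.

\bibitem{GS21}
S.~Gangloff and M.~Sablik.
Quantified block gluing for multidimensional subshifts of finite type:
aperiodicity and entropy.
\emph{J. Anal. Math.} 144 (2021), 21--118. Preprint version: arXiv:1706.01627.

\bibitem{GH78}
J.~M.~Greenberg and S.~P.~Hastings.
Spatial patterns for discrete models of diffusion in excitable media.
\emph{SIAM J. Appl. Math.} 34 (1978), 515--523.

\bibitem{HM10}
M.~Hochman and T.~Meyerovitch.
A characterization of the entropies of multidimensional shifts of finite type.
\emph{Ann. of Math.} 171 (2010), 2011--2038. arXiv:math/0703206.

\bibitem{PS15}
R.~Pavlov and M.~Schraudner.
Entropies realizable by block gluing $\Z^d$ shifts of finite type.
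\emph{J. Anal. Math.} 126 (2015), 113--174.

\bibitem{ST26}
V.~Salo and I.~T\"orm\"a.
Two block gluing constructions.
Preprint, 2026. arXiv:2605.31237.

\end{thebibliography}

\end{document}
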